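\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{maincor}[theorem]{Corollary}
\newtheorem{otherthm}{Theorem}[section]
\newtheorem{lemma}[otherthm]{Lemma}
\newtheorem{proposition}[otherthm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[otherthm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[otherthm]{Remark}
\newtheorem{question}[otherthm]{Question}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\W}{\mathsf W}
\newcommand{\e}{\mathbf e}
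\newcommand{\Eme}{\mathscr E}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{An Integral Test for Emergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Bochi constructed a smooth area-preserving flow whose metric emergence $\Eme(\epsilon)$ is $\exp(\epsilon^{-2+o(1)})$, and asked whether $\exp(c\epsilon^{-2})$ can be reached. We determine exactly which lower bounds can be reached. On a compact manifold of dimension $d\ge2$, a non-increasing function $\phi$ bounds $\log\Eme$ from below near $0$, for some smooth conservative flow, if and only if $\int_0^1\phi(\epsilon)^{2/d}\,\epsilon\,d\epsilon<\infty$. When the integral diverges, not even a measurable system with an arbitrary invariant measure reaches $\phi$. This holds for the Kantorovich distance in all dimensions, and for all Wasserstein distances on surfaces. It gives negative answers, for Wasserstein distances, to both questions of Berger and Bochi. In dimension at least $3$ the same test governs the masses of small balls for the ergodic decomposition. Finally, we construct a surface diffeomorphism with positive lower order of local emergence, which answers a question of Berger.
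\end{abstract}

\subjclass[2020]{37A35; 37C40, 37C45, 41A46, 49Q22}
\keywords{Emergence, ergodic decomposition, quantization, Wasserstein space, integral test.}
\maketitle
\tableofcontents

\section*{Introduction}

Results about growth rates come in two strengths. The weaker kind identifies an exponent. The stronger kind decides, function by function, which rates are possible, and it often takes the form of an integral test. This paper gives a result of the second kind for \emph{emergence}, the quantity introduced by Berger \cite{Be17} to count the statistical behaviors of a dynamical system.

Throughout, $M$ is a compact connected Riemannian manifold of dimension $d$, possibly with boundary, and $\Leb$ is a smooth positive probability measure on it. Maps and flows that preserve $\Leb$ are called \emph{conservative}. The space $\cM(M)$ of Borel probability measures carries the Wasserstein distances
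\[
\W_p(\mu,\nu)\coloneqq\inf_\pi\Big(\int \mathrm{dist}(x,y)^p\,d\pi(x,y)\Big)^{1/p},\qquad 1\le p<\infty,
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. They increase with $p$.

Let $f$ be a Borel self-map of $M$ that preserves $\mu\in\cM(M)$. By Birkhoff's theorem, the measures $\e^f_n(x)\coloneqq\frac1n\sum_{i<n}\delta_{f^i(x)}$ have a limit $\e^f(x)$ for $\mu$-a.e.\ $x$. The law $\hat\mu\coloneqq\e^f_*\mu$ of this limit is the \emph{ergodic decomposition} of $\mu$.

\begin{definition}[Metric emergence \cite{Be17,BB}]
Fix $p$. The \emph{quantization number} $Q_{\hat\mu}(\epsilon)$ of a probability measure $\hat\mu$ on $\cM(M)$ is the least cardinality of a set $F\subset\cM(M)$ such that $\int\W_p(\nu,F)\,d\hat\mu(\nu)\le\epsilon$. The \emph{metric emergence} of $(f,\mu)$ is the function $\Eme_\mu(f)\coloneqq Q_{\e^f_*\mu}$.
\end{definition}

Berger and Bochi showed that $\log\Eme_\mu(f)(\epsilon)\le\epsilon^{-d+o(1)}$ for every system. Their main example \cite[Theorem~B]{BB} is a smooth conservative flow of the annulus that attains this exponent. Its proof yields
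\begin{equation}\label{e.BB}
\log\Eme_\Leb(\Phi^t)(\epsilon)\ge\epsilon^{-2}\exp\big(-C\sqrt{|\log\epsilon|}\big)\qquad(t\ne0),
\end{equation}
and they asked whether some smooth conservative surface map satisfies
\begin{equation}\label{e.question}
\liminf_{\epsilon\to0}\ \epsilon^2\log\Eme_\Leb(f)(\epsilon)>0 .
\end{equation}

Since then, the maximal exponent has been obtained along a sequence of scales for analytic pseudo-rotations \cite{Be22,De}, and for Kolmogorov typical symplectomorphisms with a non-degenerate totally elliptic point \cite{BT}. A positive exponent has been obtained for a nonsingular periodic flow \cite{Co}. The survey \cite{Be26} describes these developments. All of them concern the exponent, and we know of no earlier improvement of \eqref{e.BB}.

\begin{definition}
A non-increasing function $\phi\colon(0,1]\to[0,\infty)$ is \emph{$d$-admissible} if
\[
\int_0^1\big(\epsilon^d\phi(\epsilon)\big)^{2/d}\,\frac{d\epsilon}{\epsilon}<\infty .
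\]
\end{definition}

We call $p$ \emph{subcritical} if $(d-2)p<2d$. The exponents $p\in[1,2]$ are subcritical in every dimension, and on surfaces all exponents are. Here is our main result.

\begin{theorem}[Integral test]\label{t.main}
Let $d\ge2$ and let $p$ be subcritical. For a non-increasing function $\phi\colon(0,1]\to[0,\infty)$, the following are equivalent:
\begin{enumerate}
\item $\phi$ is $d$-admissible;
\item there are a $C^\infty$ conservative flow $(\Phi^t)_t$ on $M$ and $\epsilon_0>0$ such that
\[
\Eme_\Leb(\Phi^t)(\epsilon)\ge e^{\phi(\epsilon)}\quad\text{for all $t\neq0$ and all $\epsilon\le\epsilon_0$;}
\]
\item there are a Borel map $f$ of $M$ and an invariant probability measure $\mu$ such that $\Eme_\mu(f)(\epsilon)\ge e^{\phi(\epsilon)}$ for all small $\epsilon$.
\end{enumerate}
\end{theorem}

For instance, on any surface the bound
\[
\log\Eme_\Leb(\Phi^t)(\epsilon)\ \ge\ \frac{1}{\epsilon^{2}\,|\log\epsilon|\,(\log|\log\epsilon|)^{\beta}}\qquad\text{for all small }\epsilon
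\]
is satisfied by a smooth conservative flow if $\beta>1$, and by no measure-preserving system if $\beta\le1$.

The form of the test has a simple interpretation. Random fluctuations of a density, of relative size $a$ at spatial scale $r$, carry about $r^{-d}$ bits and become visible at resolution $\epsilon\approx ar$. So $(\epsilon^d\log\Eme)^{1/d}$ plays the role of the amplitude $a$. The fluctuations at successive scales are the increments of a positive martingale, and this is why they must be square summable.

\medskip

The \emph{topological emergence} $\Eme_{\mathrm{top}}(f)(\epsilon)$ is the least number of $\epsilon$-balls that cover the set of ergodic measures of $f$. By the variational principle \cite[Theorem~E]{BB}, every continuous $f$ has an invariant measure $\mu$ for which $\Eme_\mu(f)$ and $\Eme_{\mathrm{top}}(f)$ have the same exponents. The second question of \cite{BB} is whether one can have $\Eme_\mu(f)\sim\Eme_{\mathrm{top}}(f)$. This fails even after taking logarithms.

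\begin{maincor}\label{c.questions}
Let $d\ge1$ and $1\le p<\infty$.
\begin{enumerate}
\item For every Borel map $f$ of $M$ and every invariant probability measure $\mu$, we have $\epsilon^d\log\Eme_\mu(f)(\epsilon)\to0$. In particular, \eqref{e.question} never holds.
\item The circle map $f(x)=4x\bmod1$ has $\log\Eme_{\mathrm{top}}(f)(\epsilon)\asymp\epsilon^{-1}$. Hence $\log\Eme_\mu(f)=o\big(\log\Eme_{\mathrm{top}}(f)\big)$ for each of its invariant measures.
\end{enumerate}
\end{maincor}

\begin{remark}
For $d\geq 2$ there is no universal rate in (a). Given $0\le\psi(\epsilon)=o(\epsilon^{-d})$, choose $\epsilon_i\downarrow0$ with $\epsilon_1=1$ and $\sum_i\epsilon_i^2\psi(\epsilon_i)^{2/d}<\infty$. Then $\phi(\epsilon)\coloneqq\max\{\psi(\epsilon_i):\epsilon_i\ge\epsilon\}$ is admissible. So some smooth flow has $\log\Eme\ge\psi$ along a sequence of scales.
\end{remark}

By \cite[Theorem~C]{BB}, a generic conservative surface diffeomorphism with an elliptic point attains the exponent $2$ along a sequence of scales. On a dense set, we obtain any admissible bound at all small scales.

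\begin{maincor}\label{c.dense}
Let $M$ be a surface and let $\phi$ be $2$-admissible. Every $C^\infty$ conservative diffeomorphism with an elliptic periodic point is a $C^\infty$ limit of conservative diffeomorphisms $g$ such that $\Eme_\Leb(g)(\epsilon)\ge e^{\phi(\epsilon)}$ for all small $\epsilon$.
\end{maincor}

Metric emergence may be produced by ever smaller portions of the phase space, and this is what happens in Theorem~\ref{t.main}(b). The \emph{local emergence} \cite{Be20,He} describes instead what a typical orbit sees. It concerns the function
\[
\ell_x(\epsilon)\coloneqq-\log\hat\mu\big(B(\e^f(x),\epsilon)\big).
\]
Berger \cite{Be22} and Delaporte \cite{De} constructed conservative surface maps for which $\limsup_{\epsilon\to0}\log\ell_x(\epsilon)/|\log\epsilon|=2$ almost everywhere. Berger asked \cite[\S1.2]{Be22} whether a smooth conservative map can satisfy
\begin{equation}\label{e.local}
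\liminf_{\epsilon\to0}\int\frac{\log\ell_x(\epsilon)}{|\log\epsilon|}\,d\Leb(x)>0 .
\end{equation}

\begin{theorem}[Local integral test]\label{t.local}
Let $p$ be subcritical.
\begin{enumerate}
\item For every Borel map of $M$ and every invariant probability measure $\mu$, the function $\ell_x$ is $d$-admissible for $\mu$-a.e.\ $x$.
\item Let $d\ge3$ and let $\phi$ be $d$-admissible. There are a $C^\infty$ conservative diffeomorphism $f$ of $M$ and $\epsilon_0>0$ such that
\begin{equation}\label{e.balls}
(\e^f_*\Leb)\big(B(\xi,\epsilon)\big)\le e^{-\phi(\epsilon)}\quad\text{for all $\xi\in\cM(M)$ and all $\epsilon\le\epsilon_0$.}
\end{equation}
\item If $M$ is the annulus, the conclusion of {\upshape(b)} holds for every $1$-admissible $\phi$.
\end{enumerate}
\end{theorem}

The function $(\epsilon\log(e/\epsilon))^{-d}$ is $d$-admissible. So the answer to Berger's question is positive: the left side of \eqref{e.local} can be made at least $d$ when $d\ge3$, and at least $1$ on the annulus. On surfaces a gap remains between (a) and (c).

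\begin{question}
Is Theorem~\ref{t.local}(b) true for $d=2$?
\end{question}

\begin{remark}
All our examples are estimated in $\W_1$, so they work for every $\W_p$. When $p$ is not subcritical we prove a weaker necessary condition (Theorem~\ref{t.random}), and we do not determine the exact one. We make no claim of an upper bound for the L\'evy--Prokhorov distance, which is also considered in \cite{BB}.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{s.upper} contains all the upper bounds; they involve no dynamics. In Section~\ref{s.cascade} we construct random measures that reach a given admissible function, and we complete the proof of Corollary~\ref{c.questions}. In Section~\ref{s.flows} we approximate these random measures by ergodic decompositions of smooth flows, and obtain Theorem~\ref{t.main} and Corollary~\ref{c.dense}. Section~\ref{s.local} gives the examples of Theorem~\ref{t.local}. Appendix~\ref{s.app} proves a known approximation lemma.

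\subsection*{Notation}
We write $I\coloneqq[0,1]^d$ and $\T\coloneqq\R/\mathbb Z$. Lebesgue measure on a cube, disc or torus is normalized and denoted by $\Leb$. Balls are closed. The relation $a\asymp b$ says that $a/b$ is bounded away from $0$ and $\infty$. The letter $C$ stands for constants that depend only on $M$ and on the exponents $p,q$.

\section{Quantization in spaces of measures}\label{s.upper}

\subsection{Universal codebooks}
In this section $d\ge1$, and $p\ge1$, $q\ge2$ satisfy
\begin{equation}\label{e.pq}
\frac1q<\frac1p+\frac1d .
\end{equation}
The choice $q=2$ is allowed exactly when $p$ is subcritical. The choice $q=\max(2,d)$ is always allowed.

\begin{otherthm}\label{t.code}
There are finite sets $F_0\subset F_1\subset\cdots\subset\cM(M)$ such that $\log\#F_k\le C2^{kd}$ and
\[
\sum_{k\ge0}\big(2^k\,\W_p(\nu,F_k)\big)^q\le C\qquad\text{for every }\nu\in\cM(M).
\]
\end{otherthm}

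The theorem says that no single measure is hard to approximate at many scales. We first approximate a measure by histograms on partitions adapted to it, and then discretize the sets of histograms. Adaptive partitions go back to Birman and Solomyak \cite{BS}, and their use for coding is developed in \cite{CDDD}. Estimating transport costs one dyadic scale at a time is also a standard device \cite{DSS}.

We start with two reductions. First, if $p\le q$, we replace $p$ by a number slightly larger than $q$. This preserves \eqref{e.pq} and increases $\W_p$. So we assume that $p>q$.

Second, it suffices to treat $M=I$. Indeed, finitely many charts provide a compact set $K\subset I$ and a Lipschitz surjection $\pi\colon K\to M$. Replace each element of $F_k\subset\cM(I)$ by a nearest point of $\cM(K)$. For $\nu\in\cM(K)$, this at most doubles $\W_p(\nu,F_k)$. Then apply $\pi_*\colon\cM(K)\to\cM(M)$, which is Lipschitz and onto.

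\subsection{Approximation by histograms}
Let $\cD_j$ be the partition of $I$ into dyadic cubes of side $2^{-j}$, and let $|J|$ denote the volume of a cube $J$. Fix $\nu\in\cM(I)$ and put
\[
\rho_J\coloneqq\frac{\nu(J)}{|J|},\qquad a_J\coloneqq\max_{J'\text{ child of }J}\Big|\frac{\rho_{J'}}{\rho_J}-1\Big|\le2^d ,
\]
with $a_J\coloneqq0$ if $\rho_J=0$. The next lemma is an elementary relative of the martingale square function inequalities \cite{Bu}.

\begin{lemma}\label{l.energy}
The numbers $\beta_j\coloneqq\big(\sum_{J\in\cD_j}|J|\,\rho_J^{q/p}a_J^q\big)^{1/q}$ satisfy $\sum_j\beta_j^q\le C$.
\end{lemma}

\begin{proof}
Let $\gamma\coloneqq q/p\in(0,1)$. There is $c>0$ such that
\[
t^\gamma\le1+\gamma(t-1)-c(t-1)^2\qquad\text{for }t\in[0,2^d].
\]
If $\rho_J>0$, the ratios $t=\rho_{J'}/\rho_J$ have average $1$ over the children $J'$ of $J$. Hence, in all cases,
\[
c\,2^{-d}\,|J|\,\rho_J^\gamma a_J^2\le|J|\,\rho_J^\gamma-\sum_{J'}|J'|\,\rho_{J'}^\gamma .
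\]
When we sum over all dyadic cubes, the right side telescopes to at most $1$. We conclude because $a_J^q\le Ca_J^2$.
\end{proof}

A \emph{tree} is a finite set $T$ of dyadic cubes that contains $I$ and all the ancestors of its elements. Its \emph{leaves} are the children of elements of $T$ that are not in $T$. They form a partition of $I$ into at most $2^d\#T$ cubes. Let $\Delta_T$ be the simplex of probability measures with constant density on each leaf. Let $\nu_T\in\Delta_T$ be the measure that gives the leaves the same masses as $\nu$.

\begin{lemma}\label{l.transport}
Let $b_J\coloneqq2^{-j}\nu(J)^{1/p}a_J$ for $J\in\cD_j$. For every tree $T$,
\[
\W_p(\nu,\nu_T)\le4\sqrt d\ \sum_{j\ge1}\Big(\sum_{J\in\cD_j\setminus T}b_J^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
We claim that a probability density $r$ on $I$ with $|r-1|\le a$ satisfies $\W_p(r\,dx,dx)\le4\sqrt d\,a$. This is trivial for $a\ge1/2$. Otherwise, the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$ lies in $[\frac{1-a}{1+a},\frac{1+a}{1-a}]\subset[1-4a,1+4a]$. The map whose coordinates are the corresponding conditional distribution functions sends $r\,dx$ to $dx$. It moves each coordinate by at most $4a$, which proves the claim.

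Let $T_j\coloneqq T\cup\cD_0\cup\dots\cup\cD_{j-1}$. Then $T_1=T$ and $\nu_{T_j}\to\nu$. The measures $\nu_{T_j}$ and $\nu_{T_{j+1}}$ differ only on the cubes $J\in\cD_j\setminus T$. On such a cube the first has density $\rho_J$, and the second has density $\rho_{J'}$ on each child $J'$. Applying the claim, rescaled, in each of these cubes gives
\[
\W_p(\nu_{T_j},\nu_{T_{j+1}})^p\le(4\sqrt d)^p\sum_{J\in\cD_j\setminus T}b_J^p .
\]
The lemma follows from the triangle inequality.
\end{proof}

Let $\Sigma_k$ be the union of the simplices $\Delta_T$ with $\#T\le3\cdot2^{kd}$.

\begin{proposition}\label{p.hist}
For every $\nu\in\cM(I)$ we have $\sum_{k\ge0}\big(2^k\,\W_p(\nu,\Sigma_k)\big)^q\le C$.
\end{proposition}

\begin{proof}
Put $\theta\coloneqq\frac1q-\frac1p\in(0,1)$ and $s\coloneqq1-d\theta$. By \eqref{e.pq}, $s>0$. Since $\nu(J)=2^{-jd}\rho_J$ for $J\in\cD_j$, we have
\[
\Big(\sum_{J\in\cD_j}b_J^q\Big)^{1/q}=2^{-js}\beta_j .
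\]

Fix $k$. For each $m\ge1$, let $n_m\coloneqq2^{kd}(m+1)^{-3}$, and mark the $\lfloor n_m\rfloor$ cubes of $\cD_{k+m}$ with the largest values of $b_J$. Let $T$ consist of $\cD_0\cup\dots\cup\cD_k$, the marked cubes, and their ancestors. Then
\[
\#T\le2\cdot2^{kd}+\sum_{m\ge1}m\,n_m\le3\cdot2^{kd}.
\]
An unmarked cube of generation $j=k+m$ has $b_J\le n_m^{-1/q}2^{-js}\beta_j$. Writing $b_J^p=b_J^{p-q}b_J^q$, we get
\[
\Big(\sum_{J\in\cD_{j}\setminus T}b_J^p\Big)^{1/p}\le n_m^{-\theta}\,2^{-js}\beta_j\le2^{-k}(m+1)^3\,2^{-ms}\beta_{k+m}.
\]
So Lemma~\ref{l.transport} gives
\[
2^k\,\W_p(\nu,\Sigma_k)\le C\sum_{m\ge1}(m+1)^3\,2^{-ms}\beta_{k+m}.
\]
Now take the $\ell^q$ norm in $k$, and use Minkowski's inequality and Lemma~\ref{l.energy}.
\end{proof}

\subsection{Construction of the codebooks}
Although $\W_p$ does not come from a norm, the usual volume bound for covering numbers applies to it.

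\begin{lemma}\label{l.doubling}
For all $\xi\in\cM(I)$ and $r>0$, the set $\Sigma_k\cap B(\xi,3r)$ can be covered by at most $\exp(C2^{kd})$ balls of radius $r/4$.
\end{lemma}

\begin{proof}
A tree is determined by listing, for each of its elements in breadth-first order, which children belong to it. So there are at most $2^{2^dn}$ trees with at most $n$ elements. It therefore suffices to cover $\Delta\cap B(\xi,3r)$ for a single simplex $\Delta=\Delta_T\subset\Sigma_k$. Its dimension $n$ is at most $C2^{kd}$.

Let $\mu_1,\dots,\mu_N$ be points of $\Delta\cap B(\xi,3r)$ at mutual distances greater than $r/4$. The set $A\coloneqq\Delta\cap B(\xi,4r)$ is a neighborhood of $\mu_1$ in $\Delta$, so its $n$-dimensional volume is positive. For $\mu\in A$ and $t\coloneqq56^{-p}$, transporting only a fraction $t$ of the mass gives
\[
\W_p\big(\mu_i,(1-t)\mu_i+t\mu\big)\le t^{1/p}\,\W_p(\mu_i,\mu)\le 7r/56=r/8 .
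\]
Thus the sets $(1-t)\mu_i+tA$ are disjoint and contained in $A$. Comparing volumes, we find $N\le56^{pn}$. A maximal family $(\mu_i)$ gives the required cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.code}]
We define finite sets $\cP_k$ of pairs $(\xi,r)$, beginning with $\cP_0\coloneqq\{(\Leb,\sqrt d)\}$. For each $(\xi,r)\in\cP_{k-1}$, take the cover of $\Sigma_k\cap B(\xi,3r)$ given by Lemma~\ref{l.doubling}. For each center $\xi'$ of this cover, put both $(\xi',r)$ and $(\xi',r/4)$ in $\cP_k$. Let $F_k$ be the set of measures that occur in $\cP_0,\dots,\cP_k$. Summing a geometric series shows that $\log\#F_k\le C2^{kd}$.

Fix $\nu$. The sequence $\tau_k\coloneqq\W_p(\nu,\Sigma_k)$ is non-increasing. Let $r_0\coloneqq\sqrt d$. For $k\ge1$, let $r_k\coloneqq r_{k-1}/4$ if this number is at least $\tau_k$, and let $r_k\coloneqq r_{k-1}$ otherwise. By induction,
\begin{equation}\label{e.radii}
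\tau_k\le r_k\le\max(r_{k-1}/4,\ 4\tau_k).
\end{equation}

We claim that for each $k$ there is a pair $(\xi_k,r_k)\in\cP_k$ with $\W_p(\nu,\xi_k)\le2r_k$. This is clear for $k=0$. If it holds for $k-1$, then a point of $\Sigma_k$ nearest to $\nu$ lies in $B(\xi_{k-1},3r_{k-1})$. So one of the centers $\xi_k$ satisfies $\W_p(\nu,\xi_k)\le\tau_k+r_{k-1}/4\le2r_k$, as claimed.

By \eqref{e.radii}, we have $(2^kr_k)^q\le2^{-q}(2^{k-1}r_{k-1})^q+4^q(2^k\tau_k)^q$. Sum over $1\le k\le n$, absorb the first term on the right, and use Proposition~\ref{p.hist}. This gives $\sum_k(2^kr_k)^q\le C$, and the theorem follows from the claim.
\end{proof}

\subsection{Quantization numbers and masses of balls}

\begin{otherthm}\label{t.random}
Assume \eqref{e.pq}, and let $\hat\mu$ be any probability measure on $\cM(M)$. Then
\[
\int_0^1\big(\log Q_{\hat\mu}(\epsilon)\big)^{q/d}\,\epsilon^{q-1}\,d\epsilon\le C .
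\]
Moreover, for $\hat\mu$-a.e.\ $\nu$,
\[
\int_0^1\big(-\log\hat\mu(B(\nu,\epsilon))\big)^{q/d}\,\epsilon^{q-1}\,d\epsilon<\infty .
\]
\end{otherthm}

\begin{proof}
Suppose that $(\epsilon_k)$ is non-increasing and tends to $0$, and that $0\le\psi(\epsilon)\le C2^{kd}$ whenever $k\ge k_0$ and $\epsilon\ge\epsilon_k$. Cutting the integral at the points $\epsilon_k$ gives
\begin{equation}\label{e.cut}
\int_0^1\psi(\epsilon)^{q/d}\epsilon^{q-1}\,d\epsilon\le C2^{k_0q}+C\sum_{k\ge k_0}(2^k\epsilon_k)^q .
\end{equation}

For the first assertion, take $\psi=\log Q_{\hat\mu}$, $k_0=0$ and $\epsilon_k=\int\W_p(\nu,F_k)\,d\hat\mu(\nu)$. The sum in \eqref{e.cut} is at most $C$, by Jensen's inequality and Theorem~\ref{t.code}.

For the second assertion, note that for every $\xi$ and $t>0$, the set
\[
\big\{\nu:\ \hat\mu\big(B(\xi,\W_p(\xi,\nu))\big)\le t\big\}
\]
has $\hat\mu$-measure at most $t$. This is a general property of distribution functions, applied to $\W_p(\xi,\cdot)$. Take $t=2^{-k}/\#F_k$ and let $\xi$ run over $F_k$. By the Borel--Cantelli lemma, almost every $\nu$ avoids all these sets for $k\ge k_0(\nu)$. Since $B(\xi,\W_p(\xi,\nu))\subset B(\nu,2\W_p(\xi,\nu))$, it follows that
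\[
-\log\hat\mu\big(B(\nu,2\W_p(\nu,F_k))\big)\le\log(2^k\#F_k)\le C2^{kd}\qquad(k\ge k_0).
\]
Apply \eqref{e.cut} with $\epsilon_k=2\W_p(\nu,F_k)$.
\end{proof}

With $q=2$, this proves the implication (c)$\Rightarrow$(a) of Theorem~\ref{t.main}, as well as Theorem~\ref{t.local}(a). With $q=\max(2,d)$ it proves Corollary~\ref{c.questions}(a), because by monotonicity
\[
\big(\epsilon^d\log Q_{\hat\mu}(\epsilon)\big)^{q/d}\le q\int_0^\epsilon\big(\log Q_{\hat\mu}(r)\big)^{q/d}r^{q-1}\,dr\xrightarrow[\epsilon\to0]{}0 .
\]

\section{Examples of widely spread random measures}\label{s.cascade}

We will insert copies of the cube into $M$, so we use test functions that vanish on its boundary. For a finite signed measure $\sigma$ on $I$, let
\[
\|\sigma\|\coloneqq\sup\Big\{\int\omega\,d\sigma:\ \omega\text{ is $1$-Lipschitz and }\omega|_{\partial I}=0\Big\}.
\]
This is a seminorm, and $\|\nu-\nu'\|\le\W_1(\nu,\nu')$ for probability measures.

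\begin{proposition}\label{p.cascade}
Let $d\ge1$ and let $\phi$ be $d$-admissible. There is a Borel family $(\nu_u)_{u\in[0,1]}$ in $\cM(I)$, with $\int\nu_u\,du=\Leb$, that has the following property. For every $K>0$ there is $\epsilon(K)\in(0,1]$ such that
\[
\Leb\big\{u:\ \|\nu_u-\sigma\|\le K\epsilon\big\}\le\tfrac14e^{-\phi(\epsilon)}
\]
for all $\epsilon\le\epsilon(K)$ and all finite measures $\sigma$ on $I$.
\end{proposition}

The measures $\nu_u$ are multiplicative cascades, in the spirit of \cite{KP}. At each scale we count signs, as in the argument of Berger, Bochi and Peyre \cite[Theorem~1.6]{BB}. Bounding Wasserstein distances from below by wavelet coefficients is familiar in statistics \cite{NB}.

\subsection{Cascades and their coefficients}
Let $\cC_j$ be the partition of $I$ into cubes of side $4^{-j}$. Let $\eta(x)$ equal $1,-1,-1,1$ when $x_1$ lies in the first, second, third, fourth quarter of $[0,1]$, respectively. Then $\eta$ is orthogonal to every function that is affine in $x_1$.

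Let $w_0$ be the piecewise affine function with values $0,1,-2,1,0$ at $0,\frac14,\frac12,\frac34,1$. Put
\[
w(x)\coloneqq c\,w_0(x_1)\prod_{i\ge2}\min(x_i,1-x_i),
\]
where $c>0$ is small enough for $w$ to be $1$-Lipschitz. The averages of $w_0$ on the four quarters are $\frac12,-\frac12,-\frac12,\frac12$. Hence $\int w=0$ and $\kappa\coloneqq\int w\eta>0$. For $J\in\cC_j$ with lowest corner $x_J$, define
\[
\eta_J(x)\coloneqq\eta\big(4^j(x-x_J)\big),\qquad w_J(x)\coloneqq4^{-j}w\big(4^j(x-x_J)\big)\qquad(x\in J),
\]
and extend both functions by zero. Every sum $\sum_{J\in\cC_j}\pm w_J$ is $1$-Lipschitz and vanishes on $\partial I$. Therefore
\begin{equation}\label{e.dual}
\|\sigma\|\ge\sum_{J\in\cC_j}\Big|\int w_J\,d\sigma\Big| .
\end{equation}

Given amplitudes $a_j\in[0,1)$ and signs $s_J=\pm1$, define probability densities by
\[
\rho_0\coloneqq1,\qquad\rho_{j+1}\coloneqq\rho_j\Big(1+a_j\sum_{J\in\cC_j}s_J\eta_J\Big).
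\]
On each $J\in\cC_j$, the density $\rho_j$ has a constant value $\rho_j(J)$, and $\rho_{j+1}$ has the same integral as $\rho_j$. So $\rho_j\,dx$ converges in $\W_1$, uniformly in the signs, to a measure $\nu$. We call $\nu$ the \emph{cascade}.

If $J\in\cC_j$, then $w_J$ is affine in $x_1$ on each cube $J'$ of a later generation, and so it is orthogonal to $\eta_{J'}$. Thus the later generations do not contribute to its integral:
\begin{equation}\label{e.coef}
\int w_J\,d\nu=\int w_J\,\rho_{j+1}\,dx=\kappa\,4^{-j(d+1)}\,a_j\,\rho_j(J)\,s_J .
\end{equation}

We use Hoeffding's inequality in the following form. If $s_1,\dots,s_n$ are independent uniform signs and $c_1,\dots,c_n$ are real numbers, then
\begin{equation}\label{e.hoeffding}
\PP\big[\#\{i:s_ic_i\le0\}\le n/4\big]\le e^{-n/8}.
\end{equation}

\begin{lemma}\label{l.small}
Suppose that $\prod_j(1+a_j^2)\le9/8$ and that the signs are independent and uniform. Then the expectation of $\nu$ is $\Leb$. For every $j$ and every finite measure $\sigma$,
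\[
\PP\big[\|\nu-\sigma\|<\kappa\,a_j4^{-j-2}\big]\le\exp(-4^{jd}/16).
\]
\end{lemma}

\begin{proof}
The first assertion holds because each $\rho_j(x)$ has expectation $1$. For every choice of signs, $\int\rho_j^2=\prod_{i<j}(1+a_i^2)$, so $\int(\rho_j-1)^2\le1/8$. By Chebyshev's inequality, $\rho_j(J)\ge1/2$ for at least half of the cubes $J\in\cC_j$. Call these cubes good.

Condition on the signs of the generations before $j$, which determine the good cubes. By \eqref{e.hoeffding}, outside an event of probability at most $\exp(-4^{jd}/16)$, at least $4^{jd}/8$ good cubes satisfy $s_J\int w_J\,d\sigma\le0$. By \eqref{e.coef}, each of them has $|\int w_J\,d(\nu-\sigma)|\ge\frac12\kappa a_j4^{-j(d+1)}$. Now use \eqref{e.dual}.
\end{proof}

\subsection{Choice of the amplitudes}

\begin{proof}[Proof of Proposition~\ref{p.cascade}]
The function $\max(\phi(\epsilon),\epsilon^{-d/2})$ is still admissible, so we assume that $\phi(\epsilon)\ge\epsilon^{-d/2}$. For $j\ge0$, let
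\[
t_j\coloneqq\sup\{\epsilon\in(0,1]:\ \phi(\epsilon)\ge4^{jd}\}.
\]
If $\epsilon<t_j$, then $16^j\le\phi(\epsilon)^{2/d}$. Hence
\[
\sum_j(4^jt_j)^2=2\int_0^1\Big(\sum_{j:\,t_j>\epsilon}16^j\Big)\epsilon\,d\epsilon\le\frac{32}{15}\int_0^1\phi(\epsilon)^{2/d}\,\epsilon\,d\epsilon<\infty .
\]
Choose $\Lambda_j\to\infty$ such that $\sum_j(\Lambda_j4^jt_j)^2<\infty$. Put $a_{j+4}\coloneqq\Lambda_j4^jt_j$ for $j\ge j_0$, and let the other amplitudes be zero. We take $j_0$ so large that $\prod_j(1+a_j^2)\le9/8$. Let $\nu_u$ be the cascade whose signs are read from the binary digits of $u$.

Given $\epsilon$, let $j$ be such that $4^{jd}\le\phi(\epsilon)<4^{(j+1)d}$. Then $\epsilon\le t_j$, and $j\to\infty$ as $\epsilon\to0$. So, when $\epsilon$ is small enough in terms of $K$,
\[
\kappa\,a_{j+4}\,4^{-j-6}\ge4^{-6}\kappa\,\Lambda_j\,\epsilon>K\epsilon .
\]
By Lemma~\ref{l.small} at generation $j+4$, the probability to be estimated is at most $\exp(-4^{(j+4)d}/16)\le e^{-4\phi(\epsilon)}\le\frac14e^{-\phi(\epsilon)}$.
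\end{proof}

\subsection{Topological emergence of an expanding map}

\begin{proof}[Proof of Corollary~\ref{c.questions}(b)]
By Theorem~\ref{t.code}, the set $F_k$ is $C2^{-k}$-dense in $\cM(\T)$. This gives the upper bound. For the lower bound it suffices to consider $p=1$.

Write points of $\T$ in base $4$, and regard $\eta$ as a function of a digit. Fix $j\ge2$ and a function $s\colon\{0,1,2,3\}^{j-1}\to\{\pm1\}$. Let the first $j$ digits be uniformly distributed. Let each block $x_1\dots x_j$ of consecutive digits be followed by the digit $b$ with probability
\[
\tfrac14\Big(1+\tfrac12\,\eta(x_1)\,s(x_2,\dots,x_j)\,\eta(b)\Big).
\]
Since $\sum_{x_1}\eta(x_1)=0$, the uniform distribution on blocks is stationary for this Markov chain. The chain is irreducible, so it defines an ergodic invariant measure $\nu_s$ of $f$.

This measure is a cascade, with $a_i=0$ for $i<j$ and $a_i=1/2$ for $i\ge j$. The signs $s_J$ of the $n\coloneqq4^{j-1}$ intervals $J\in\cC_j$ with first digit $0$ are the values of $s$. By \eqref{e.coef}, $\int w_J\,d\nu_s=\frac\kappa2\,4^{-2j}s_J$.

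The test functions in \eqref{e.dual} are $1$-Lipschitz on $\T$. So, by \eqref{e.hoeffding}, a ball of radius $\frac\kappa2\,4^{-2j}\cdot\frac n4=\kappa4^{-j}/32$ contains $\nu_s$ for at most a proportion $e^{-n/8}$ of the functions $s$. Thus
\[
\log\Eme_{\mathrm{top}}(f)(\kappa4^{-j}/32)\ge4^{j}/32\qquad\text{for all }j\ge2,
\]
and the lower bound follows by monotonicity. The last assertion of (b) now follows from (a).
\end{proof}

\section{Conservative flows that reach an admissible rate}\label{s.flows}

From now on $d\ge2$ and $p=1$. Let $\cG$ be the group of $C^\infty$ conservative diffeomorphisms of $I$ that equal the identity near $\partial I$.

\subsection{Smooth approximation of a random measure}
The next lemma is known; see Brenier and Gangbo \cite{BG}. We include a proof in Appendix~\ref{s.app}.

\begin{lemma}\label{l.BG}
If $g\colon I\to I$ is a Borel map that preserves $\Leb$ and $\delta>0$, then $\int|h-g|\,d\Leb<\delta$ for some $h\in\cG$.
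\end{lemma}

\begin{definition}
Let $(\lambda_y)$ be a measurable family in $\cM(I)$, indexed by a probability space $(Y,\PP)$, such that $\int\lambda_y\,d\PP(y)=\Leb$. We call it a \emph{slicing} if there are Borel functions $u,\theta\colon I\to[0,1]$ such that:
\begin{itemize}
\item $u_*\Leb=\Leb$;
\item for a.e.\ $y$, the function $u$ is $\lambda_y$-a.e.\ equal to a constant $u(y)$, and $\theta_*\lambda_y=\Leb$.
\end{itemize}
In that case $u(y)$ is uniformly distributed in $[0,1]$.
\end{definition}

\begin{lemma}\label{l.realize}
Let $(\lambda_y)$ be a slicing, and let $(\nu_u)_{u\in[0,1]}$ be a Borel family in $\cM(I)$ with $\int\nu_u\,du=\Leb$. For every $\delta>0$ there is $h\in\cG$ such that
\[
\int\W_1(h_*\lambda_y,\nu_{u(y)})\,d\PP(y)<\delta .
\]
\end{lemma}

\begin{proof}
There is a Borel map $G\colon[0,1]^2\to I$ such that $G(u,\cdot)_*\Leb=\nu_u$ for all $u$. To obtain it, identify $I$ with $[0,1]$ by a Borel isomorphism and use quantile functions. The map $g(x)\coloneqq G(u(x),\theta(x))$ sends $\lambda_y$ to $\nu_{u(y)}$ for a.e.\ $y$. In particular it preserves $\Leb$. Take $h$ from Lemma~\ref{l.BG}, and integrate the inequality $\W_1(h_*\lambda_y,g_*\lambda_y)\le\int|h-g|\,d\lambda_y$ over $y$.
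\end{proof}

\begin{proposition}\label{p.blocks}
Let $\phi$ be $d$-admissible, let $(\lambda_y)$ be a slicing, and let $(K_i)_{i\ge1}$ be any sequence of positive numbers. There are $\epsilon_i\downarrow0$ and $h_i\in\cG$ such that
\begin{equation}\label{e.blocks}
\PP\big\{y:\ \|h_{i*}\lambda_y-\sigma\|\le K_i\epsilon\big\}\le\tfrac12e^{-\phi(\epsilon)}
\end{equation}
for all $i$, all $\epsilon\in[\epsilon_{i+1},\epsilon_i]$ and all finite measures $\sigma$ on $I$.
\end{proposition}

\begin{proof}
Take $(\nu_u)$ from Proposition~\ref{p.cascade}, and choose $\epsilon_i\downarrow0$ with $\epsilon_i\le\epsilon(K_i+1)$. Let $h_i$ be given by Lemma~\ref{l.realize} with $\delta=\frac14\epsilon_{i+1}e^{-\phi(\epsilon_{i+1})}$. If $y$ belongs to the set in \eqref{e.blocks}, then
\[
\|h_{i*}\lambda_y-\nu_{u(y)}\|>\epsilon_{i+1}\qquad\text{or}\qquad\|\nu_{u(y)}-\sigma\|\le(K_i+1)\epsilon .
\]
Each event has probability at most $\frac14e^{-\phi(\epsilon)}$: the first by Markov's inequality, and the second by Proposition~\ref{p.cascade}.
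\end{proof}

Let $\chi\colon I\to\operatorname{int}M$ be a smooth immersion that is injective on $\operatorname{int}I$. For $\mu\in\cM(M)$, let $\chi^*\mu$ be the measure $A\mapsto\mu(\chi(A\cap\operatorname{int}I))$ on $I$. If $\omega$ is $1$-Lipschitz and vanishes on $\partial I$, then $\omega\circ\chi^{-1}$, extended by zero outside $\chi(\operatorname{int}I)$, is Lipschitz on $M$ with constant $L(\chi)\coloneqq\max\|(D\chi)^{-1}\|$. Hence
\begin{equation}\label{e.chart}
\|\chi^*\mu-\chi^*\mu'\|\le L(\chi)\,\W_1(\mu,\mu').
\end{equation}

\subsection{Construction of the flow}
As in \cite[\S4.3]{BB}, different regions take care of different scales, and the flow is slowed down in each region to make it smooth. The difference is that each region now handles a long range of scales. Since the constants $K_i$ are arbitrary, the smallness of the regions costs nothing.

\begin{proof}[Proof of Theorem~\ref{t.main}]
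We proved (c)$\Rightarrow$(a) in Section~\ref{s.upper}, and (b)$\Rightarrow$(c) is obvious. It remains to prove (a)$\Rightarrow$(b).

\step{First step: a model flow.}
On $\operatorname{int}I$, let
\[
\Psi(x)\coloneqq\exp\Big(-\sum_{i=1}^d\frac1{x_i(1-x_i)}\Big),\qquad X_0\coloneqq(\partial_2\Psi,-\partial_1\Psi,0,\dots,0).
\]
The field $X_0$ is divergence free, and its extension by zero to $\R^d$ is smooth. Let $\Omega$ be the connected open set $\operatorname{int}I\setminus\{x_1=x_2=\frac12\}$. The function $\log\Psi$ is strictly concave and tends to $-\infty$ at $\partial I$. So each orbit in $\Omega$ is a closed convex plane curve around the removed axis. It crosses $S\coloneqq\{x_2=\frac12<x_1\}$ transversally, once per period.

The period $P$ is real analytic on $\Omega$, by the implicit function theorem. It is unbounded, because $X_0$ vanishes on $\partial I$. So its level sets are null. Hence, for each $t\ne0$, the ratio $t/P(y)$ is irrational for a.e.\ $y$. For these $y$, the empirical measure of the time $t$ map is the flow-invariant probability $\lambda_y$ on the orbit of $y$.

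The family $(\lambda_y)$, indexed by $(\Omega,\Leb)$, is a slicing. Its mean is $\Leb$ because the flow is conservative. The function $u(x)\coloneqq\Leb\{\Psi\le\Psi(x)\}$ is constant on orbits, and it is uniformly distributed because the level sets of $\Psi$ are null. For $\theta(x)$ we take the time elapsed since the last visit to $S$, divided by $P(x)$.

\step{Second step: gluing.}
Choose smooth embeddings $\chi_i\colon I\to\operatorname{int}M$, $i\ge1$, with constant Jacobians and disjoint images. For example, take disjoint cubes in a compact part of a volume-preserving chart. Let $v_i\coloneqq\Leb(\chi_i(I))$. Apply Proposition~\ref{p.blocks} with $K_i\coloneqq2L(\chi_i)/v_i$.

The field $X_i\coloneqq(\chi_i\circ h_i)_*X_0$, extended by zero, is smooth and divergence free on $M$. Choose $c_i>0$ with $c_i\|X_i\|_{C^i}\le2^{-i}$. The field $\sum_ic_iX_i$ generates a $C^\infty$ conservative flow $(\Phi^t)_t$. By the first step, for each $t\neq0$,
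\begin{equation}\label{e.emp}
\chi_i^*\,\e^{\Phi^t}\big(\chi_i(h_i(y))\big)=h_{i*}\lambda_y\qquad\text{for a.e. }y\in I .
\end{equation}

\step{Conclusion.}
Let $\epsilon\le\epsilon_1$, say $\epsilon\in[\epsilon_{i+1},\epsilon_i]$. Let $F\subset\cM(M)$ have at most $e^{\phi(\epsilon)}$ elements. By \eqref{e.blocks}, the points $y$ such that $\|h_{i*}\lambda_y-\chi_i^*\xi\|>K_i\epsilon$ for all $\xi\in F$ form a set of measure at least $1/2$. So \eqref{e.chart} and \eqref{e.emp} give
\[
\int\W_1\big(\e^{\Phi^t}(x),F\big)\,d\Leb(x)>\frac{v_i}2\cdot\frac{K_i\epsilon}{L(\chi_i)}=\epsilon .
\]
Thus $\Eme_\Leb(\Phi^t)(\epsilon)>e^{\phi(\epsilon)}$.
\end{proof}

\subsection{Density among surface diffeomorphisms}
Following \cite[\S5]{BB}, we insert our flow in an open set of periodic points. Such sets are provided by the next result.

\begin{otherthm}[{\cite[Theorem~5]{GTS} and \cite[Theorem~1]{GT}; see \cite[Theorem~5.2]{BB}}]
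Every $C^\infty$ conservative surface diffeomorphism with an elliptic periodic point is a $C^\infty$ limit of conservative diffeomorphisms that have an iterate equal to the identity on a nonempty open set.
\end{otherthm}

\begin{proof}[Proof of Corollary~\ref{c.dense}]
It suffices to approximate a map $f$ that has an iterate equal to the identity on an open set. Take a point of this set whose least period $n$ is maximal. It has a neighborhood $O$ such that $f^n|_O=\id$ and $O,\dots,f^{n-1}(O)$ are disjoint.

Carry out the previous construction inside $O$, with $K_i\coloneqq2nL(\chi_i)/v_i$, and put $g\coloneqq f\circ\Phi^t$. Then $g\to f$ as $t\to0$, and $g^n=\Phi^t$ on $O$. For $t\ne0$, formula \eqref{e.emp} holds for $g$ with its right side divided by $n$. The extra factor $n$ in $K_i$ compensates for this, so the concluding estimate applies with $\sigma=n\chi_i^*\xi$.
\end{proof}

\section{High local emergence at every scale}\label{s.local}

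To obtain \eqref{e.balls}, we make almost every orbit visit all the regions.

\subsection{Dimension at least three}
Let $D$ be the open unit disc. We use two classical results.

\begin{otherthm}[Katok {\cite[Theorem~A]{Ka}}]\label{t.Katok}
Let $\delta\colon D\to(0,\infty)$ be continuous. There is an ergodic area-preserving $C^\infty$ diffeomorphism $g$ of $D$ such that, for each $r$, the derivatives of $g-\id$ of order at most $r$ are bounded by $\delta$ outside some compact subset of $D$.
\end{otherthm}

\begin{otherthm}[Greene--Shiohama \cite{GS}]\label{t.GS}
On a connected oriented manifold without boundary, two smooth volume forms with the same finite total volume are related by a diffeomorphism.
\end{otherthm}

\begin{proof}[Proof of Theorem~\ref{t.local}(b)]\leavevmode

\step{First step: coordinates.}
Put a complete metric on $\operatorname{int}M$ and remove the cut locus of a point. What remains is an open set of full measure diffeomorphic to $\R^d$. Polar coordinates identify $\R^2\setminus\{0\}$ with $\T\times\R$. Using them $d-2$ times, we get an open set $U\subset M$ of full measure that is diffeomorphic to $V\coloneqq D\times\T^{d-2}$. By Theorem~\ref{t.GS}, there is a volume-preserving diffeomorphism $H_0\colon V\to U$.

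\step{Second step: the ergodic components.}
Choose disjoint closed squares $N_i\subset D$, of measures $v_i$, such that each compact subset of $D$ meets only finitely many of them. Let $\iota_i\colon I\to N_i\times\T^{d-2}$ be affine in the first two variables and the canonical projection in the others. Put $\chi_i\coloneqq H_0\circ\iota_i$.

The measures $\lambda_y\coloneqq\Leb_{[0,1]^2}\otimes\delta_y$, for $y\in(0,1)^{d-2}$, form a slicing, with $u=x_3$ and $\theta=x_1$. Apply Proposition~\ref{p.blocks} with $K_i\coloneqq L(\chi_i)/v_i$. Let $h$ be the conservative diffeomorphism of $V$ that equals $\iota_i\circ h_i\circ\iota_i^{-1}$ on $\iota_i(\operatorname{int}I)$, for each $i$, and the identity elsewhere. Put
\[
H\coloneqq H_0\circ h,\qquad\mu_y\coloneqq H_*(\Leb_D\otimes\delta_y).
\]
Then $\chi_i^*\mu_y=v_i\,h_{i*}\lambda_y$ for every $i$.

Let $\xi\in\cM(M)$ and $\epsilon\in[\epsilon_{i+1},\epsilon_i]$. If $\W_1(\mu_y,\xi)\le\epsilon$, then \eqref{e.chart} gives $\|h_{i*}\lambda_y-v_i^{-1}\chi_i^*\xi\|\le K_i\epsilon$. So, by \eqref{e.blocks},
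\begin{equation}\label{e.leaves}
\Leb\{y:\ \W_1(\mu_y,\xi)\le\epsilon\}\le e^{-\phi(\epsilon)}\qquad\text{for all }\epsilon\le\epsilon_1 .
\end{equation}

\step{Third step: the dynamics.}
Given a diffeomorphism $g$ of $D$, let $f\coloneqq H\circ(g\times\id)\circ H^{-1}$ on $U$, and $f\coloneqq\id$ on $M\setminus U$. We make $f$ smooth by taking $g$ very flat, as in \cite{Ka}.

Embed $M$ in a Euclidean space. The $r$-jet of $f$ at $x=H(z,y)$ depends continuously on $(z,y)$ and on the $r$-jet of $g$ at $z$. It is the jet of the identity when that of $g$ is. As $\T^{d-2}$ is compact, there is a continuous function $\delta_r>0$ on $D$ with the following property. If the derivatives of $g-\id$ of order at most $r$ are bounded by $\delta_r(z)$ at $z$, then those of $f-\id$ are bounded by $\mathrm{dist}(x,M\setminus U)^2$ at each point $x=H(z,y)$.

Using an exhaustion of $D$, choose a continuous $\delta>0$ such that, for each $r$, we have $\delta\le\delta_r$ outside a compact set. Let $g$ be given by Theorem~\ref{t.Katok}. Then each derivative of $f-\id$ is $O(\mathrm{dist}(\cdot,M\setminus U)^2)$ on $U$, so $f$ is $C^\infty$ on $M$. It is a volume-preserving bijection, hence a diffeomorphism. Since $g$ is ergodic, $\e^f(H(z,y))=\mu_y$ for a.e.\ $(z,y)$. So \eqref{e.leaves} is the same as \eqref{e.balls}.
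\end{proof}

\subsection{The annulus}
Here we use approximation by conjugation \cite{AK}, which Berger first applied to local emergence in \cite{Be22}. The conjugacies have to commute with rotations. So we use one-dimensional cascades, transverse to the rotations.

Let $\A\coloneqq\T\times[0,1]$, $R_\alpha(\theta,y)\coloneqq(\theta+\alpha,y)$, and $\lambda_y\coloneqq\Leb_\T\otimes\delta_y$.

\begin{proof}[Proof of Theorem~\ref{t.local}(c)]
Let $(\nu_u)$ be given by Proposition~\ref{p.cascade} with $d=1$. Put $c_n\coloneqq1-2^{-n}$, and let $\chi_n\colon[0,1]\to[c_{n-1},c_n]$ be the increasing affine bijection. Choose $\epsilon_n\downarrow0$ with $\epsilon_n\le\epsilon(4^n+1)$. Then choose $\delta_m>0$ such that
\begin{equation}\label{e.deltas}
4^n\sum_{m\ge n}\delta_m\le\tfrac12\,\epsilon_{n+1}\,e^{-\phi(\epsilon_{n+1})}\qquad\text{for all }n\ge1 .
\end{equation}

\step{First step: the induction.}
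We construct smooth conservative diffeomorphisms $H_n$, equal to the identity on $\T\times[c_n,1]$, and rationals $\alpha_n$ with increasing reduced denominators $q_n$. We start with $H_0=\id$ and $\alpha_0=0$. Write $f_n\coloneqq H_n\circ R_{\alpha_n}\circ H_n^{-1}$ and
\[
\mu_n(u)\coloneqq c_n\,H_{n*}\lambda_{c_nu}+\sum_{m>n}2^{-m}\,\Leb_\T\otimes\chi_{m*}\nu_u\ \in\cM(\A).
\]
For $n\ge1$ we require:
\begin{enumerate}[label=(\roman*)]
\item $\int\W_1(\mu_n(u),\mu_{n-1}(u))\,du\le\delta_n$;
\item $f_n^{\pm1}$ is $2^{-n}$-close to $f_{n-1}^{\pm1}$ in the $C^n$ distance;
\item $\W_1(\e^{f_n}_{q_m}(x),\e^{f_{n-1}}_{q_m}(x))\le2^{-n}$ for all $x$ and all $m<n$;
\item $\W_1(\e^{f_n}_{q_n}(H_n(\theta,y)),H_{n*}\lambda_y)\le2^{-n}$ for all $(\theta,y)$.
\end{enumerate}

Suppose that stage $n-1$ is complete. The probability measures
\[
\zeta_u\coloneqq c_n^{-1}\big(c_{n-1}\lambda_{c_{n-1}u}+2^{-n}\,\Leb_\T\otimes\chi_{n*}\nu_u\big)
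\]
are invariant under rotations. Their mean is the normalized area of $\T\times[0,c_n]$. Identify the rectangle $[0,1/q_{n-1}]\times[0,c_n]$ affinely with the unit square. Apply Lemma~\ref{l.realize} to its slicing by horizontal segments and to the normalized restrictions of the $\zeta_u$. Extend the resulting map periodically in $\theta$, and by the identity above height $c_n$.

We obtain a conservative diffeomorphism $h_n$ that commutes with $R_{\alpha_{n-1}}$, and for which $\int\W_1(h_{n*}\lambda_{c_nu},\zeta_u)\,du$ is as small as we wish. Let $H_n\coloneqq H_{n-1}\circ h_n$. Since $H_{n-1}$ is the identity above height $c_{n-1}$,
\[
\mu_n(u)-\mu_{n-1}(u)=c_n\,(H_{n-1})_*\big(h_{n*}\lambda_{c_nu}-\zeta_u\big).
\]
As $H_{n-1}$ is Lipschitz, we can ensure (i). We also have $H_n\circ R_{\alpha_{n-1}}\circ H_n^{-1}=f_{n-1}$. So (ii)--(iv) hold for every rational $\alpha_n\ne\alpha_{n-1}$ close enough to $\alpha_{n-1}$, because such a rational has a large denominator.

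\step{Second step: the limit.}
By (ii), $f_n$ converges to a smooth conservative diffeomorphism $f$. By (i), $\mu_n(u)$ converges almost everywhere and in mean to some $\mu_\infty(u)$. By (iii) and (iv),
\[
\W_1\big(\e^f_{q_n}(H_n(\theta,y)),H_{n*}\lambda_y\big)\le2^{1-n}.
\]
Since $H_n$ is conservative and $c_n\to1$, the laws of $\e^f_{q_n}(x)$, of $H_{n*}\lambda_y$ and of $\mu_n(u)$ have the same limit, where $x$, $y$ and $u$ are uniformly distributed. Therefore $\e^f_*\Leb$ is the law of $\mu_\infty(u)$.

\step{Conclusion.}
For $\mu\in\cM(\A)$, let $P_n\mu$ be $2^n$ times the pull-back by $\chi_n$ of the second marginal of $\mu$. Then
\[
\|P_n\mu-P_n\mu'\|\le4^n\,\W_1(\mu,\mu')\qquad\text{and}\qquad\|P_n\mu_{n-1}(u)-\nu_u\|=0 .
\]
So, by (i), the integral $\int\|P_n\mu_\infty(u)-\nu_u\|\,du$ is at most the left side of \eqref{e.deltas}. Let $\xi\in\cM(\A)$ and $\epsilon\in[\epsilon_{n+1},\epsilon_n]$. If $\W_1(\mu_\infty(u),\xi)\le\epsilon$, then
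\[
\|P_n\mu_\infty(u)-\nu_u\|>\epsilon_{n+1}\qquad\text{or}\qquad\|\nu_u-P_n\xi\|\le(4^n+1)\epsilon .
\]
The first event has probability at most $\frac12e^{-\phi(\epsilon)}$, by Markov's inequality. The second has probability at most $\frac14e^{-\phi(\epsilon)}$, by Proposition~\ref{p.cascade}. This proves \eqref{e.balls}.
\end{proof}

\appendix
\section{Approximation of measure-preserving maps}\label{s.app}

\begin{proof}[Proof of Lemma~\ref{l.BG}]
Call a permutation $\pi$ of $\cD_k$ \emph{realizable} if $\sum_J\Leb\big(J\setminus h^{-1}(\pi(J))\big)$ can be made arbitrarily small with $h\in\cG$. Since elements of $\cG$ preserve volume, products of realizable permutations are realizable. We show that the transposition of two cubes with a common face is realizable. It then follows that every permutation is.

Up to a similarity, the union of the two cubes is $R\times[0,1]^{d-2}$, where $R\coloneqq[-1,1]\times[-\frac12,\frac12]$. Let $N(z)\coloneqq(z_1^{2n}+(2z_2)^{2n})^{1/n}$. For large $n$, the set $\{N<1\}$ fills most of $R$. The function $N$ is even and homogeneous of degree $2$. So its Hamiltonian flow $\psi^t$ on $\R^2\setminus\{0\}$ commutes with $z\mapsto cz$ for every $c\ne0$. Consequently all orbits have the same period $\tau$, and $\psi^{\tau/2}=-\id$.

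Let $\beta$ be a smooth function with compact support in $(0,1)\times(0,1)^{d-2}$ that equals $\tau/2$ on a large compact set. The map $(z,z')\mapsto(\psi^{\beta(N(z),z')}(z),z')$ extends by the identity to an element of $\cG$. It exchanges the two cubes up to a set of small measure.

Now fix $j$. The sets $g^{-1}(J)$, $J\in\cD_j$, form a partition of $I$ into pieces of equal volume. For large $k$, we can approximate it in measure by a partition $(A_J)$ into unions of cubes of $\cD_k$. After reassigning a small proportion of these cubes, all the $A_J$ have equal volume. Then some permutation of $\cD_k$ sends each $A_J$ onto $J$. Realizing it, we get $h\in\cG$ such that $|h-g|\le\sqrt d\,2^{-j}$ outside a set of arbitrarily small measure. As $j$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
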